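\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{MThm}{Theorem}

\newcommand{\dfn}{\doteq}
\newcommand{\lra}{\longrightarrow}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\bb}{\bullet}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\K}{\mathscr{K}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
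\newcommand{\NN}{\mathscr{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LLambda}{\underline{\Lambda}}
\newcommand{\gr}{\mathfrak}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}

\title[Levi-flat and horospherical systems]{Levi-flat and horospherical involutive systems on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global solvability, involutive structures, compact Lie groups, Lie algebra cohomology}
\subjclass[2020]{35F35 (primary), 58J10, 17B56, 32V05 (secondary)}

\begin{document}

\begin{abstract}
  For every left-invariant Levi-flat involutive structure on a compact connected Lie group, we determine the degrees in which the associated complex is globally solvable and compute its reduced cohomology. Solvability in degree one is equivalent to a Diophantine condition and implies solvability in all degrees. This extends a theorem of Ara\'ujo, Ferra, Jahnke and Ragognette on essentially real structures and settles the question of its converse. The proof also shows that left-invariant forms compute the cohomology of every left-invariant elliptic structure, in all bidegrees. We then decide solvability, degree by degree, for horospherical structures and for all left-invariant CR structures of hypersurface type, where degree one no longer controls the others.
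\end{abstract}

\maketitle

\section{Introduction}

An involutive structure on a manifold $\Omega$ is a subbundle $\VV \subset \C T\Omega$ whose sections are closed under brackets. The classical examples are distinguished by the position of $\VV$ relative to its conjugate. \emph{Essentially real} structures ($\VV = \bar\VV$) are foliations, \emph{elliptic} structures ($\VV + \bar\VV = \C T\Omega$) include the complex ones, and \emph{CR} structures ($\VV \cap \bar\VV = 0$) model real submanifolds of complex manifolds. Every involutive structure determines a differential complex~\cite{bch}
\begin{equation}
  \label{eq:complex}
  \cdots \lra \cinfty(\Omega; \LLambda^{q-1}) \xrightarrow{\ \dd'\ } \cinfty(\Omega; \LLambda^{q}) \xrightarrow{\ \dd'\ } \cinfty(\Omega; \LLambda^{q+1}) \lra \cdots,
\end{equation}
where $\LLambda^q \dfn \wedge^q \VV^*$, with cohomology spaces $H^q_{\dd'}(\cinfty(\Omega))$.

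For compact $\Omega$, one says that $\VV$ is (globally) \emph{solvable in degree $q$} if the range of $\dd'$ is closed in $\cinfty(\Omega; \LLambda^q)$. Equivalently, $H^q_{\dd'}$ agrees with the \emph{reduced cohomology} $\bar H^q_{\dd'}$, the quotient of the kernel by the closure of the range. The problem studied here is to find the degrees in which this happens, and to compute $\bar H^q_{\dd'}$, when $\Omega$ is a group and $\VV$ is left-invariant.

\subsection*{Levi-flat structures on compact Lie groups}

Let $G$ be a compact connected Lie group. A left-invariant structure $\VV$ on $G$ is the same as a complex subalgebra $\gr{v} \subset \C\gr{g}$. Write $\K(G)$ for the space of smooth functions annihilated by $\gr{v}$, and $H^q(\gr{v})$ for Lie algebra cohomology with trivial coefficients, that is, the cohomology of the left-invariant forms in~\eqref{eq:complex}. Ara\'ujo, Ferra, Jahnke and Ragognette~\cite[Theorem~1]{afjr} proved that an essentially real $\VV$ which is solvable in degree $1$ is solvable in all degrees, and then has cohomology $\K(G) \otimes H^q(\gr{v})$. They raised the question of the converse, and proved it for Abelian $\gr{v}$.

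We assume only that $\VV$ is \emph{Levi-flat}, which means that $\VV + \bar\VV$ is involutive. Every essentially real structure, every elliptic structure and every left-invariant structure on a torus is Levi-flat. Write $\gr{v} + \bar{\gr{v}} = \C\gr{h}$ with $\gr{h} \subset \gr{g}$, let $H$ be the integral subgroup of $\gr{h}$, and let $K$ be the closure of $H$. We denote by $|\mu|_{\gr{w}}$ the norm of the restriction of a linear form $\mu$ to a subspace $\gr{w}$. The relevant Diophantine condition is the existence of $c, N > 0$ such that
\begin{equation}
  \label{eq:D}
  |\dd\chi|_{\gr{h}} \geq c\,(1 + |\dd\chi|)^{-N}
  \quad \text{for every nontrivial character $\chi: K \to \mathrm{U}(1)$}.
  \tag{D}
\end{equation}
It holds, for instance, when $H$ is closed.

\begin{MThm}
  \label{thm:main}
  Let $\VV$ be a left-invariant Levi-flat structure on $G$. Let $\gr{s}$ be the derived algebra of $\gr{v} \cap \gr{g}$, and let $r \dfn \dim \gr{v}/[\gr{v}, \gr{v}]$.
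  \begin{enumerate}
  \item Solvability in degree $1$, solvability in all degrees, and condition~\eqref{eq:D} are equivalent.
  \item If they fail, then $\VV$ is solvable in degree $q$ if and only if
    \begin{equation*}
      H^b(\gr{s}) = 0 \quad \text{for all $b$ with $q - r \leq b \leq q - 1$}.
    \end{equation*}
  \item In either case $\K(G) = \cinfty(G/K)$, and for every $q$ multiplication induces a topological isomorphism
    \begin{equation*}
      \K(G) \otimes H^q(\gr{v}) \cong \bar H^q_{\dd'}(\cinfty(G)).
    \end{equation*}
  \end{enumerate}
\end{MThm}

This contains Theorems~1, 5.4 and~6.1 of~\cite{afjr}, whose prototype on tori is due to Bergamasco and Petronilho~\cite{bp}. It gives new information at both ends of the Levi-flat class.
\begin{enumerate}
\item[(a)] For essentially real structures, part~(2) settles the question of the converse. Solvability in the top degree always implies solvability in degree $1$, but solvability in an intermediate degree need not. On $\SU(2) \times \TT^2$ there is a structure of rank $4$ that is solvable in degrees $2$ and $3$ and not in degrees $1$ and $4$ (Example~\ref{exa:real}).
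\item[(b)] For elliptic structures, the theorem says that left-invariant forms compute the cohomology. We prove this in all bidegrees $(p,q)$ (Corollary~\ref{cor:elliptic}), which answers a question of Jahnke~\cite{jahnke23}. The cases previously known are the de Rham complex~\cite{ce}, complex structures~\cite{pittie}, structures satisfying a closedness assumption~\cite{jahnke23, jahnke26} and, most recently, structures of minimal rank or, more generally, those that are the sum of a toral subalgebra and the positive root spaces (Drei and Jahnke~\cite{dj}, for $p = 0$).
\end{enumerate}

\subsection*{Structures that are not Levi-flat}

We call $\gr{v}$ \emph{horospherical} if
\begin{equation}
  \label{eq:horo}
  [\gr{p}, \gr{p}] \subset \gr{v} \subset \gr{p}
\end{equation}
for some parabolic subalgebra $\gr{p} \subset \C\gr{k}$, where $\gr{k}$ is the Lie algebra of a closed connected subgroup of $G$. Levi-flat structures are horospherical. For this larger class, Theorem~\ref{thm:horo} again gives the solvable degrees and the reduced cohomology. There are now several Diophantine conditions, attached to different Weyl chambers and governing different degrees. In particular, the Levi-flat hypothesis cannot be dropped from Theorem~\ref{thm:main}: there is a CR structure of hypersurface type that is solvable in degree $1$ but not in degree $2$ (Example~\ref{exa:cr}).

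The closest earlier results in this direction concern CR structures of hypersurface type, which Charbonnel and Khalgui~\cite{ck} classified into two families, CR0 and CR1. Extending~\cite{jj}, Jacobowitz, Jahnke, Novelli and Wehler~\cite{jjnw} showed that the total cohomology of a CR0 structure is finite dimensional exactly when a division condition holds, and computed it in that case. They asked whether the cohomology of a CR1 structure is always infinite dimensional. The family CR0 is horospherical. For the family CR1, Theorem~\ref{thm:cr1} answers their question affirmatively, and lists both the infinite dimensional and the non-solvable degrees. We do not treat arbitrary subalgebras of $\C\gr{g}$.

The proofs combine classical tools. The structure of Levi-flat subalgebras comes from the normalizer argument used for compact complex homogeneous spaces~\cite{tits}; see also~\cite{wang}. We remove the nilpotent part of $\gr{v}$ with Kostant's Laplacian~\cite{kostant}, which underlies the algebraic form of Bott's theorem~\cite{bott}, and the semisimple part with the Casimir homotopy of~\cite{ce}, as is done in~\cite{afjr}. Both operators have a spectral gap that is uniform over all representations. Every small divisor is therefore confined to an Abelian complex, where it can be computed.

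\section{Preliminaries}

For a Lie algebra $\gr{w}$ and a $\gr{w}$-module $M$, we write $C^\bb(\gr{w}; M)$ for the Chevalley--Eilenberg complex, $\dd$ for its differential and $M^{\gr{w}}$ for the invariants. Real Lie algebras are tacitly complexified in this notation. The group $G$ acts on $\cinfty(G)$ by right translations, and the derivative of this action is the action of left-invariant vector fields. Evaluating forms on $\gr{v}$ identifies~\eqref{eq:complex} with $C^\bb(\gr{v}; \cinfty(G))$. The letters $c, C, N$ denote positive constants that may change from line to line.

\subsection{Fourier series and closed range}

Fix a bi-invariant metric on $G$. Let $E_\lambda$, $\lambda \in \sigma(\Delta_G)$, be the eigenspaces of its Laplace--Beltrami operator.

\begin{Def}
  Let $Q \subset G$ be a closed connected subgroup. A \emph{tame $Q$-module} is a family $(\EE_\lambda)_{\lambda \in \sigma(\Delta_G)}$ of finite dimensional unitary $Q$-modules on which each element of the Lie algebra of $Q$ acts with norm $O((1+\lambda)^{1/2})$. We identify it with the Fr\'echet space $\EE$ of sequences $f = (f_\lambda)$, $f_\lambda \in \EE_\lambda$, such that $\sup_\lambda (1+\lambda)^s \|f_\lambda\| < \infty$ for all $s$.
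\end{Def}

By elliptic regularity and Weyl's law, $\cinfty(G)$ is the tame module $(E_\lambda)$. The tensor product of a tame module with a finite dimensional unitary module is tame. Submodules and orthogonal complements are always taken for each $\lambda$ separately, so they give topological direct sums. A family of linear maps whose norms grow polynomially in $\lambda$ defines a continuous operator. The following criterion is well known; compare~\cite{araujo}.

\begin{Lem}
  \label{lem:closed}
  Let $A = (A_\lambda)$ be such an operator. The closure of its range consists of all $f$ with $f_\lambda \in \ran A_\lambda$ for every $\lambda$. The range is closed if and only if, for some $c, N$ and all $\lambda$, the nonzero singular values of $A_\lambda$ are at least $c(1+\lambda)^{-N}$.
\end{Lem}
\begin{proof}
  The first claim holds because $f$ is the limit of its finite truncations. Under the stated bound, the solutions of $A_\lambda u_\lambda = f_\lambda$ of least norm decrease rapidly, so the range is closed. If the bound fails, there are $\lambda_1 < \lambda_2 < \cdots$ and unit vectors $v_k \perp \ker A_{\lambda_k}$ with $\|A_{\lambda_k} v_k\| \leq (1+\lambda_k)^{-k}$. Then $f \dfn \sum_k A_{\lambda_k} v_k$ lies in the closure of the range. A solution of $Au = f$ would satisfy $\|u_{\lambda_k}\| \geq 1$ for all $k$, which is impossible.
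\end{proof}

\subsection{Weights, parabolic subalgebras and their Laplacians}
\label{sec:weights}

We refer to~\cite{knapp} for the structure theory used here. Let $K \subset G$ be closed and connected, and let $\gr{p} \subset \C\gr{k}$ be parabolic. There are a maximal torus $T \subset K$ and a system $\Phi^+$ of positive roots such that $\gr{p}$ contains $\gr{t}$ and the root spaces $\gr{k}_\beta$, $\beta \in \Phi^+$. We have
\begin{equation*}
  \gr{p} = \C\gr{l} \oplus \gr{u},
  \qquad
  \gr{l} \dfn \gr{p} \cap \gr{k} = \gr{z} \oplus \gr{s},
  \qquad
  [\gr{p}, \gr{p}] = \C\gr{s} \oplus \gr{u}.
\end{equation*}
Here $\gr{l}$ is the Lie algebra of a closed connected subgroup $L \supset T$, with center $\gr{z}$ and derived algebra $\gr{s}$. The ideal $\gr{u}$ is the sum of the positive root spaces not contained in $\C\gr{l}$.

Give $\gr{k}$ an invariant inner product that equals minus the Killing form on $[\gr{k}, \gr{k}]$, and extend it to a Hermitian product on $\C\gr{k}$. A \emph{weight} is the differential of a character of $T$, extended linearly to $\C\gr{t}$. Thus
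\begin{equation}
  \label{eq:conj}
  \mu(\bar X) = - \overline{\mu(X)}, \quad X \in \C\gr{t}.
\end{equation}
If $\EE$ is a tame $T$-module, then
\begin{equation}
  \label{eq:upper}
  |\mu| \leq C(1+\lambda)^{1/2} \quad \text{for every weight $\mu$ of $\EE_\lambda$}.
\end{equation}
The next lemma is a converse for $\cinfty(G)$. Let $V_\xi$ be the irreducible unitary $K$-module of highest weight $\xi$.

\begin{Lem}
  \label{lem:occurs}
  There is $C$ such that every $V_\xi$ occurs in some $E_\lambda$ with $\lambda \leq C(1+|\xi|)^2$.
\end{Lem}
\begin{proof}
  Fix a smooth local section $\gamma: B \to G$ of $G \to G/K$ and a nonzero $\phi \in \cinfty_c(B)$. A nonzero matrix coefficient $\psi$ of $V_\xi$ is an eigenfunction of the Casimir operator of $K$, and so $\|\dd\psi\|_{L^2(K)} \leq C(1+|\xi|)\|\psi\|_{L^2(K)}$. Put $f(\gamma(y)k) \dfn \phi(y)\psi(k)$ and extend $f$ by zero to $G$. On the compact set $\operatorname{supp}\phi \times K$, the metric of $G$ is comparable to a product metric. Hence
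  \begin{equation*}
    \sum_\lambda \lambda \|f_\lambda\|^2 = \|\dd f\|^2_{L^2(G)} \leq C(1+|\xi|)^2 \sum_\lambda \|f_\lambda\|^2,
  \end{equation*}
  and $f_\lambda \neq 0$ for some $\lambda \leq C(1+|\xi|)^2$. Since $f$ is $V_\xi$-isotypic and $f \mapsto f_\lambda$ commutes with $K$, the claim follows.
\end{proof}

Let $\rho$ be half the sum of the positive roots. We say that a weight $\mu$ has \emph{index $j$} if $\langle \mu + \rho, \beta \rangle$ is nonzero for all $\beta \in \Phi^+$ and negative for exactly $j$ of them. In that case there is a unique dominant weight $\mu^+$ such that $\mu + \rho$ and $\mu^+ + \rho$ are conjugate under the Weyl group. Note that $|\mu^+| \leq |\mu| + 2|\rho|$.

The group $L$ acts unitarily on $C^\bb(\gr{u}; V_\xi)$, commuting with $\dd$ and hence with $\Box \dfn \dd\dd^* + \dd^*\dd$.

\begin{Thm}[Kostant {\cite[Theorems~5.7 and~5.14]{kostant}}]
  \label{thm:kostant}
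  On the $L$-isotypic component of highest weight $\mu$ in $C^\bb(\gr{u}; V_\xi)$, the operator $\Box$ is the scalar $\frac12(|\xi+\rho|^2 - |\mu+\rho|^2)$. The irreducible $L$-module of highest weight $\mu$ occurs in $\ker\Box \cap C^j(\gr{u}; V_\xi)$ if and only if $\mu$ has index $j$ and $\mu^+ = \xi$, and then it occurs once.
\end{Thm}

Kostant works with semisimple algebras. The center of $\gr{k}$ acts by scalars on $C^\bb(\gr{u}; V_\xi)$ and does not affect the statement.

\section{Splittings of the complex}

We say that a complex $A^\bb$ of Fr\'echet spaces \emph{reduces to} $B^\bb$, and write $A^\bb \red B^\bb$, if it is isomorphic to the topological direct sum of $B^\bb$ and an exact complex. The two complexes then have the same cohomology and the same reduced cohomology, and their ranges are closed in the same degrees.

\begin{Lem}
  \label{lem:ideal}
  Let $\gr{w} = \gr{c} \oplus \gr{i}$, with $\gr{c}$ a subalgebra and $\gr{i}$ an ideal, act continuously on a Fr\'echet space $M$. Suppose that $C^\bb(\gr{i}; M) = A^\bb \oplus Z^\bb$ is a sum of closed $\gr{c}$-invariant subcomplexes, that $\dd = 0$ on $A^\bb$, and that $Z^\bb$ is exact. Then
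  \begin{equation*}
    C^\bb(\gr{w}; M) \red \bigoplus_j C^{\bb - j}(\gr{c}; A^j).
  \end{equation*}
\end{Lem}
\begin{proof}
  The complex $C^\bb(\gr{w}; M)$ is the total complex of the bounded double complex $C^i(\gr{c}; C^j(\gr{i}; M))$; compare~\cite{hs}. This double complex is the direct sum of $C^i(\gr{c}; A^j)$ and $C^i(\gr{c}; Z^j)$. The columns $\wedge^i \gr{c}^* \otimes Z^\bb$ of the second summand are exact, so its total complex is exact.
\end{proof}

We keep the notation of Section~\ref{sec:weights}. For a tame $K$-module $\EE$, let $\HH^j(\EE)$ be the kernel of $\Box$ in $C^j(\gr{u}; \EE)$. It is a tame $L$-module.

\begin{Prop}
  \label{prop:nil}
  Let $\gr{r} \subset \C\gr{l}$ be a subalgebra, $\EE$ a tame $K$-module, and $F$ a finite dimensional unitary $L$-module, on which we let $\gr{u}$ act trivially. Then
  \begin{equation*}
    C^\bb(\gr{r} \oplus \gr{u}; \EE \otimes F) \red \bigoplus_j C^{\bb - j}(\gr{r}; \HH^j(\EE) \otimes F).
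  \end{equation*}
\end{Prop}
\begin{proof}
  If $\mu$ is a weight of $C^\bb(\gr{u}; V_\xi)$, then $\xi - \mu = \sum_{\beta \in \Phi^+} n_\beta \beta$ with $n_\beta \in \Z$. Therefore
  \begin{equation*}
    |\xi+\rho|^2 - |\mu+\rho|^2 = \sum_{\beta} n_\beta \langle \beta, \xi + \mu + 2\rho \rangle \in \sum_{\beta} \tfrac12 |\beta|^2\, \Z.
  \end{equation*}
  The last group is discrete, since the numbers $|\beta|^2$ are rational for the Killing form. By Theorem~\ref{thm:kostant}, the nonzero eigenvalues of $\Box$ are bounded below by some $c > 0$ independent of $\xi$.

  Let $Z^\bb$ be the orthogonal complement of $\HH^\bb(\EE)$ in $C^\bb(\gr{u}; \EE)$. Both are $L$-invariant subcomplexes, and $\dd = 0$ on $\HH^\bb(\EE)$. If $f \in Z^j$ is closed, then $u_\lambda \dfn \dd^* \Box^{-1} f_\lambda \in Z^{j-1}_\lambda$ satisfies $\dd u_\lambda = f_\lambda$ and
  \begin{equation*}
    \|u_\lambda\|^2 = \langle f_\lambda, \Box^{-1} f_\lambda \rangle \leq c^{-1} \|f_\lambda\|^2.
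  \end{equation*}
  Thus $Z^\bb$ is exact. Tensor with $F$ and apply Lemma~\ref{lem:ideal}.
\end{proof}

\begin{Prop}
  \label{prop:ss}
  Let $\gr{a} \subset \C\gr{z}$ be a subspace and $\MM$ a tame $L$-module. Then
  \begin{equation*}
    C^\bb(\gr{a} \oplus \C\gr{s}; \MM) \red \bigoplus_b C^{\bb - b}(\gr{a}; \MM^{\gr{s}}) \otimes H^b(\gr{s}).
  \end{equation*}
\end{Prop}
\begin{proof}
  Let $\MM'$ be the orthogonal complement of $\MM^{\gr{s}}$. Let $(X_i)$ be a basis of $\gr{s}$, orthonormal for minus its Killing form. The Casimir operator $\Delta_{\gr{s}} \dfn -\sum X_i^2$ is bounded below by one positive constant on all nontrivial irreducible unitary $\gr{s}$-modules, so it is invertible on $\MM'$. Acting on the values of cochains, it commutes with $\dd$, and every cocycle $g$ satisfies
  \begin{equation*}
    \Delta_{\gr{s}}\, g = - \dd \sum_i X_i (\imath_{X_i} g),
  \end{equation*}
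  where $\imath$ denotes contraction. This is the identity behind Whitehead's lemma~\cite[\S 24]{ce}; see also~\cite[Proposition~A.2]{afjr}. Applying it to $g = \Delta_{\gr{s}}^{-1} f$, for $f$ a cocycle, shows that $C^\bb(\gr{s}; \MM')$ is exact.

  On the other hand, $C^\bb(\gr{s}; \MM^{\gr{s}}) = \MM^{\gr{s}} \otimes C^\bb(\gr{s}; \C)$, and the finite dimensional complex $C^\bb(\gr{s}; \C)$ is the sum of its cohomology and an exact complex. All these splittings are $\gr{a}$-invariant, so Lemma~\ref{lem:ideal} applies.
\end{proof}

What is left is an Abelian complex. Given a subspace $\gr{a} \subset \C\gr{t}$, we call a set $\Sigma$ of weights \emph{Diophantine} (for $\gr{a}$) if, for some $c, N$,
\begin{equation*}
  |\mu|_{\gr{a}} \geq c(1+|\mu|)^{-N} \quad \text{for all $\mu \in \Sigma$ with $|\mu|_{\gr{a}} \neq 0$}.
\end{equation*}

\begin{Prop}
  \label{prop:ab}
  Let $\MM$ be a tame $T$-module and $\gr{a} \subset \C\gr{t}$ a subspace.
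  \begin{enumerate}
  \item The reduced cohomology of $C^\bb(\gr{a}; \MM)$ is $\MM^{\gr{a}} \otimes \wedge^\bb \gr{a}^*$.
  \item For $1 \leq i \leq \dim\gr{a}$, the nonzero singular values of $\dd: C^{i-1}(\gr{a}; \MM_\lambda) \to C^i(\gr{a}; \MM_\lambda)$ are exactly the nonzero numbers $|\mu|_{\gr{a}}$, with $\mu$ a weight of $\MM_\lambda$.
  \item If the weights of $\MM$ form a Diophantine set, then $\dd$ has closed range in all degrees. If also $\MM^{\gr{a}} = 0$, the complex is exact.
  \end{enumerate}
\end{Prop}
\begin{proof}
  On cochains with values in the weight space of $\mu$, the operator $\dd$ is exterior multiplication by the restriction of $\mu$ to $\gr{a}$. Hence $\dd\dd^* + \dd^*\dd = |\mu|_{\gr{a}}^2$ there. If $|\mu|_{\gr{a}} = 0$, then $\dd = 0$. Otherwise this subcomplex is exact, and $|\mu|_{\gr{a}}^{-1}\dd$ is a partial isometry that is nonzero on $(i-1)$-cochains for $1 \leq i \leq \dim\gr{a}$. This proves~(2). Items~(1) and~(3) now follow from Lemma~\ref{lem:closed} and~\eqref{eq:upper}.
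\end{proof}

\section{Horospherical structures}

Suppose that~\eqref{eq:horo} holds. In the notation of Section~\ref{sec:weights},
\begin{equation}
  \label{eq:decomp}
  \gr{v} = \gr{a} \oplus \C\gr{s} \oplus \gr{u}, \qquad \gr{a} \dfn \gr{v} \cap \C\gr{z}.
\end{equation}
Let $\Xi$ be the lattice of weights that vanish on $\gr{t} \cap \gr{s}$; these are the weights of the one dimensional $L$-modules. Let $\Xi_j$ be the set of elements of $\Xi$ of index $j$. Finally, let $\K^j$ be the Fr\'echet space of rapidly decreasing sequences in the Hilbert spaces
\begin{equation*}
  \K^j_\lambda \dfn \bigoplus_{\mu \in \Xi_j,\ |\mu|_{\gr{a}} = 0} \Hom_K(V_{\mu^+}, E_\lambda).
\end{equation*}

\begin{Thm}
  \label{thm:horo}
  A horospherical structure fails to be solvable in degree $q$ if and only if there are $j$ and $b$ such that
  \begin{equation*}
    \text{$\Xi_j$ is not Diophantine}, \qquad H^b(\gr{s}) \neq 0, \qquad 1 \leq q - j - b \leq \dim\gr{a}.
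  \end{equation*}
  Moreover, for every $q$ there is a topological isomorphism
  \begin{equation*}
    \bar H^q_{\dd'}(\cinfty(G)) \cong \bigoplus_{j + i + b = q} \K^j \otimes \wedge^i \gr{a}^* \otimes H^b(\gr{s}).
  \end{equation*}
\end{Thm}
\begin{proof}
  Put $\MM^j \dfn \HH^j(\cinfty(G))^{\gr{s}}$. Propositions~\ref{prop:nil} and~\ref{prop:ss} give
  \begin{equation}
    \label{eq:reduction}
    C^\bb(\gr{v}; \cinfty(G)) \red \bigoplus_{j,b} C^{\bb - j - b}(\gr{a}; \MM^j) \otimes H^b(\gr{s}).
  \end{equation}
  The module $\MM^j_\lambda$ is the sum of the one dimensional $L$-submodules of $\HH^j(\cinfty(G))_\lambda$. By Theorem~\ref{thm:kostant} its weights lie in $\Xi_j$, and each $\mu \in \Xi_j$ has multiplicity $\dim\Hom_K(V_{\mu^+}, E_\lambda)$. Thus $(\MM^j)^{\gr{a}} \cong \K^j$, and Proposition~\ref{prop:ab}(1) yields the formula for the reduced cohomology.

  The differential of $C^\bb(\gr{a}; \MM^j)$ with values in degree $i$ is zero unless $1 \leq i \leq \dim\gr{a}$. By~\eqref{eq:reduction}, it remains to prove that, for each such $i$, its range is closed if and only if $\Xi_j$ is Diophantine. Sufficiency is Proposition~\ref{prop:ab}(3). Conversely, suppose that the range is closed, and let $\mu \in \Xi_j$ satisfy $|\mu|_{\gr{a}} \neq 0$. By Lemma~\ref{lem:occurs} applied to $\mu^+$, the weight $\mu$ occurs in some $\MM^j_\lambda$ with $\lambda \leq C(1+|\mu|)^2$. Proposition~\ref{prop:ab}(2) and Lemma~\ref{lem:closed} then give
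  \begin{equation*}
    |\mu|_{\gr{a}} \geq c(1+\lambda)^{-N} \geq c'(1+|\mu|)^{-2N},
  \end{equation*}
  with constants independent of $\mu$.
\end{proof}

For structures of type CR0, the following consequence is due to~\cite{jjnw}.

\begin{Cor}
  \label{cor:finite}
  For a horospherical structure the following are equivalent:
  \begin{enumerate}
  \item left-invariant forms compute $H^q_{\dd'}(\cinfty(G))$ for all $q$;
  \item $H^q_{\dd'}(\cinfty(G))$ is finite dimensional for all $q$;
  \item $K = G$, and $|\mu|_{\gr{a}} \geq c(1+|\mu|)^{-N}$ for some $c, N$ and all nonzero $\mu \in \Xi$.
  \end{enumerate}
\end{Cor}
\begin{proof}
  Clearly (1) implies (2). Assume (2). Then $K = G$, because $\cinfty(G/K) \subset \K(G)$. All ranges are closed by the Open Mapping Theorem, so every $\Xi_j$ is Diophantine. Let $0 \neq \mu \in \Xi$. For each $\beta \in \Phi^+$, the equation $\langle k\mu + \rho, \beta \rangle = 0$ has at most one solution $k$. Hence $k\mu \in \bigcup_j \Xi_j$ for all positive integers $k$, with at most $|\Phi^+|$ exceptions. If $|\mu|_{\gr{a}} = 0$, some $\K^j$ would be infinite dimensional. So $|\mu|_{\gr{a}} \neq 0$, and the estimate for a suitable $k\mu$ with $k \leq |\Phi^+| + 1$ gives~(3).

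  Assume (3), and perform the reduction~\eqref{eq:reduction} with $\cinfty(G)$ replaced by the orthogonal complement of the constants. This module does not contain $V_0$, so the weight $0$ does not occur in any $\MM^j$. By Proposition~\ref{prop:ab}(3) the resulting complex is exact, which is~(1).
\end{proof}

\begin{Exa}
  \label{exa:cr}
  Let $G = K = \SU(2) \times \SU(2) \times \TT^1$. Let $x_1, x_2$ be positive root vectors of the two simple factors, $h_1, h_2 \in i\gr{t}$ their coroots, and $\partial$ the standard vector field on $\TT^1 = \R/2\pi\Z$. For $\theta > 0$,
  \begin{equation*}
    \gr{v} \dfn \Span_\C \{ x_1,\ x_2,\ h_1 + \theta h_2 + \partial \}
  \end{equation*}
  is a CR structure of hypersurface type. It is horospherical, with $\gr{s} = 0$ and $\dim\gr{a} = 1$. Weights are triples $\mu = (k_1, k_2, k_3) \in \Z^3$, we have $\rho = (1,1,0)$, and $|\mu|_{\gr{a}}$ is proportional to $|k_1 + \theta k_2 + i k_3|$. The sets $\Xi_0 = \{k_1, k_2 \geq 0\}$ and $\Xi_2 = \{k_1, k_2 \leq -2\}$ are Diophantine, and $\K(G) = \C$. The set $\Xi_1$ consists of the triples in which one of $k_1, k_2$ is $\geq 0$ and the other is $\leq -2$.

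  If $\theta$ is a Liouville number, $\Xi_1$ is not Diophantine. The structure is then solvable in degrees $1$ and $3$, but not in degree $2$.\footnote{Here $H^0_{\dd'}$ and $H^1_{\dd'}$ are one dimensional. So a failure of the division condition need not be visible in degrees $0$ and $1$, where the outline in~\cite[\S 2.4]{jjnw} locates it. Corollary~\ref{cor:finite} confirms the theorem stated there, which concerns the total cohomology.} If $\theta = 1$, it is solvable in all degrees, but $\K^1$ is infinite dimensional, so $H^1_{\dd'}(\cinfty(G)) \not\cong \K(G) \otimes H^1(\gr{v})$. Thus neither conclusion of~\cite[Theorem~1]{afjr} extends to all left-invariant structures.
\end{Exa}

\section{Levi-flat structures}

In this section $\gr{v} + \bar{\gr{v}} = \C\gr{h}$ is a subalgebra and $K$ is the closure of $H$. The following lemma is proved in Appendix~\ref{ap:proofs}.

\begin{Lem}
  \label{lem:structure}
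  We have $[\gr{k}, \gr{k}] \subset \gr{h}$. The normalizer $\gr{p}$ of $\gr{v}$ in $\C\gr{k}$ is parabolic and satisfies~\eqref{eq:horo}.
\end{Lem}

We may therefore use~\eqref{eq:decomp}. The effect of Levi-flatness is that small divisors can only come from characters of $K$.

\begin{Lem}
  \label{lem:divisors}
  \begin{enumerate}
  \item Every nonzero $\mu \in \Xi$ satisfies $|\mu|_{\gr{a}} \neq 0$.
  \item The set $\Xi \setminus \Xi_0$ is Diophantine. The set $\Xi_0$ is Diophantine if and only if~\eqref{eq:D} holds.
  \item The algebra $\gr{s}$ is the derived algebra of $\gr{v} \cap \gr{g}$, and $\dim\gr{a} = \dim \gr{v}/[\gr{v}, \gr{v}]$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  From $\C\gr{h} = (\gr{a} + \bar{\gr{a}}) \oplus \C\gr{s} \oplus \gr{u} \oplus \bar{\gr{u}}$ we get
  \begin{equation*}
    \C(\gr{t} \cap \gr{h}) = (\gr{a} + \bar{\gr{a}}) \oplus \C(\gr{t} \cap \gr{s}).
  \end{equation*}
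  By~\eqref{eq:conj}, the seminorms $|\cdot|_{\gr{a}}$ and $|\cdot|_{\gr{t} \cap \gr{h}}$ have the same kernel on the real span of $\Xi$. They are therefore equivalent on that space.

  If $\mu \in \Xi$ is not orthogonal to all roots, it takes a nonzero integer value on some coroot. Coroots lie in $\C(\gr{t} \cap \gr{h})$ by Lemma~\ref{lem:structure}. Hence $|\mu|_{\gr{a}} \geq c$, with $c > 0$ independent of $\mu$. The weights orthogonal to all roots are the differentials of the characters $\chi$ of $K$, and they belong to $\Xi_0$. Since $\dd\chi$ vanishes on the root spaces, $|\dd\chi|_{\gr{t} \cap \gr{h}} = |\dd\chi|_{\gr{h}}$. This number is nonzero when $\chi$ is nontrivial, because $H$ is dense in $K$. Items~(1) and~(2) follow.

  The first half of~(3) follows from $\gr{v} \cap \bar{\gr{v}} = (\gr{a} \cap \bar{\gr{a}}) \oplus \C\gr{s}$. By~(1), no root vanishes on both $\gr{t} \cap \gr{s}$ and $\gr{a}$. Hence $\gr{u} \subset [\gr{v}, \gr{v}]$, and so $[\gr{v}, \gr{v}] = \C\gr{s} \oplus \gr{u}$.
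\end{proof}

The next vanishing result allows coefficients, which we shall need for forms of higher bidegree. Its last step adapts a weight argument from~\cite[\S 5]{kostant}.

\begin{Prop}
  \label{prop:vanishing}
  Let $\EE$ be a tame $K$-module with no nonzero $K$-invariant vector. Let $F$ be a finite dimensional $\gr{p}$-module on which the action of $\gr{l}$ integrates to $L$. Suppose that each weight of $F$ is a (possibly empty) sum of distinct positive roots. Then $C^\bb(\gr{v}; \EE_\lambda \otimes F)$ is exact for every $\lambda$. If~\eqref{eq:D} holds, then $C^\bb(\gr{v}; \EE \otimes F)$ is exact.
\end{Prop}
\begin{proof}
  The $\gr{p}$-submodules $F \supset \gr{u}F \supset \gr{u}^2 F \supset \cdots$ form a finite filtration. By the long exact sequence in cohomology, it suffices to treat its successive quotients. So we may assume that $\gr{u}F = 0$, and we give $F$ an $L$-invariant inner product. By Propositions~\ref{prop:nil} and~\ref{prop:ss}, the complex $C^\bb(\gr{v}; \EE \otimes F)$ reduces to a finite sum of shifted complexes $C^\bb(\gr{a}; \MM)$, where $\MM = (\HH^j(\EE) \otimes F)^{\gr{s}}$ for various $j$. The weights of $\MM$ lie in $\Xi$.

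  We claim that $0$ is not among them. A vector of weight $0$ in $\MM_\lambda$ is $L$-invariant. If there is a nonzero one, then $\HH^j(\EE)_\lambda$ and $F^*$ have an irreducible $L$-submodule in common. Consider its highest weight. By Theorem~\ref{thm:kostant} and the hypothesis on $F$,
  \begin{equation*}
    w(\xi + \rho) = \rho - \sum_{\beta \in B} \beta
  \end{equation*}
  for some $V_\xi \subset \EE_\lambda$, some $w$ in the Weyl group and some $B \subset \Phi^+$. The right-hand side has the form $\frac12 \sum_{\beta \in \Phi^+} \pm\beta$, and the Weyl group preserves the set of such half sums. Thus $\xi = -\sum_{\beta \in B'} \beta$ for some $B' \subset \Phi^+$. As $\xi$ is dominant, $|\xi|^2 = -\sum_{\beta \in B'} \langle \xi, \beta \rangle \leq 0$. So $\xi = 0$, contrary to the hypothesis on $\EE$.

  Lemma~\ref{lem:divisors}(1) now gives $\MM^{\gr{a}} = 0$. Under~\eqref{eq:D} the set $\Xi$ is Diophantine, so $C^\bb(\gr{a}; \MM)$ is exact by Proposition~\ref{prop:ab}(3). For a single $\EE_\lambda$ the same argument needs no assumption, since finite sets are Diophantine.
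\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:divisors}, the algebra $\gr{s}$ in~\eqref{eq:decomp} is the one in the statement, $\dim\gr{a} = r$, and $\Xi_j$ is Diophantine for $j \geq 1$. If~\eqref{eq:D} holds, then so is $\Xi_0$, and Theorem~\ref{thm:horo} gives solvability in all degrees. If~\eqref{eq:D} fails, then $\Xi_0$ is not Diophantine, which forces $r \geq 1$. By Theorem~\ref{thm:horo}, solvability then fails in degree $q$ exactly when $H^b(\gr{s}) \neq 0$ for some $b$ with $1 \leq q - b \leq r$. This includes $q = 1$, because $H^0(\gr{s}) = \C$. We have proved~(1) and~(2).

  For~(3), write $\cinfty(G) = \cinfty(G/K) \oplus \EE$, where $\EE$ is the orthogonal complement of the $K$-invariant functions. Proposition~\ref{prop:vanishing} with $F = \C$ and Lemma~\ref{lem:closed} show that $C^\bb(\gr{v}; \EE)$ has no reduced cohomology. In degree $0$ this says that $\K(G) = \cinfty(G/K)$. The other summand of the complex is $\K(G) \otimes C^\bb(\gr{v}; \C)$, which reduces to $\K(G) \otimes H^\bb(\gr{v})$ with zero differential.
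\end{proof}

\begin{Exa}
  \label{exa:real}
  If $\VV$ is essentially real, then $\gr{s} = [\gr{h}, \gr{h}]$, the number $r$ is the dimension of the center of $\gr{h}$, and $\VV$ has rank $r + \dim\gr{s}$. Since $H^{\dim\gr{s}}(\gr{s}) \neq 0$, solvability in the top degree is equivalent to solvability in degree $1$.

  Now take $G = \SU(2) \times \TT^2$ and $\gr{h} = \gr{su}(2) \oplus \R(\partial_1 + \theta\partial_2)$, with $\theta$ a Liouville number. Then~\eqref{eq:D} fails, $r = 1$, and $H^b(\gr{s}) \neq 0$ only for $b = 0, 3$. The structure is solvable in degrees $2$ and $3$, and not in degrees $1$ and $4$.
\end{Exa}

\subsection{Forms of higher bidegree}

The complex~\eqref{eq:complex} is the case $p = 0$ of a family of complexes of $(p,q)$-forms~\cite{bch}, whose cohomology we denote by $H^{p,q}_{\dd'}$. They are the graded pieces of the de Rham complex, filtered by the powers of the ideal generated by the annihilator of $\VV$. On $G$ this is the Hochschild--Serre filtration defined by $\gr{v}$. By~\cite[\S 2]{hs}, the $p$-th complex is therefore
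\begin{equation*}
  C^\bb\big(\gr{v};\ \cinfty(G) \otimes \wedge^p (\C\gr{g}/\gr{v})^*\big).
\end{equation*}
Since $\gr{h}$ is an ideal of $\gr{k}$, its orthogonal complement $\gr{h}^\perp \subset \gr{g}$ is a $K$-module. Let $\mathscr{B}^k$ be the space of $K$-invariants in $\cinfty(G) \otimes \wedge^k (\C\gr{h}^\perp)^*$. These are the basic $k$-forms of the foliation of $G$ by the cosets of $H$.

\begin{Thm}
  \label{thm:bidegree}
  If a left-invariant Levi-flat structure is solvable in degree $1$, then $\dd'$ has closed range in every bidegree, and topologically
  \begin{equation*}
    H^{p,q}_{\dd'}(\cinfty(G)) \cong \bigoplus_{k=0}^p \mathscr{B}^k \otimes H^q\big(\gr{v}; \wedge^{p-k} (\C\gr{h}/\gr{v})^*\big).
  \end{equation*}
\end{Thm}
\begin{proof}
  As a $\gr{p}$-module, $\C\gr{g}/\gr{v} = \C\gr{h}^\perp \oplus \C\gr{h}/\gr{v}$. So the $p$-th complex is the sum over $k$ of the complexes $C^\bb(\gr{v}; (\mathscr{B}^k \oplus \EE^k) \otimes F^k)$, where $\EE^k$ is the orthogonal complement of $\mathscr{B}^k$ and $F^k \dfn \wedge^{p-k}(\C\gr{h}/\gr{v})^*$. The nonzero weights of the $L$-module $(\C\gr{h}/\gr{v})^*$ are the roots of $\gr{u}$, each with multiplicity one. Thus $F^k$ satisfies the hypothesis of Proposition~\ref{prop:vanishing}. Condition~\eqref{eq:D} holds by Theorem~\ref{thm:main}, so $C^\bb(\gr{v}; \EE^k \otimes F^k)$ is exact. The remaining summand $\mathscr{B}^k \otimes C^\bb(\gr{v}; F^k)$ reduces to $\mathscr{B}^k \otimes H^\bb(\gr{v}; F^k)$ with zero differential.
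\end{proof}

\begin{Cor}
  \label{cor:elliptic}
  For every left-invariant elliptic structure on $G$, the inclusion of the left-invariant forms induces an isomorphism in cohomology in every bidegree.
\end{Cor}
\begin{proof}
  Here $H = K = G$, so~\eqref{eq:D} holds, $\mathscr{B}^0 = \C$ and $\mathscr{B}^k = 0$ for $k > 0$. The summand that remains in the preceding proof is the complex of left-invariant forms.
\end{proof}

\section{CR structures of hypersurface type}

Let $G$ have odd dimension and rank $2\ell + 1$. Suppose that $\gr{v} \cap \bar{\gr{v}} = 0$ and $2\dim\gr{v} + 1 = \dim G$. By the classification in~\cite{ck}, there are a maximal torus $T \subset G$, a positive system $\Phi^+$ and an $\ell$-dimensional subspace $\gr{m} \subset \C\gr{t}$ with $\gr{m} \cap \bar{\gr{m}} = 0$, such that one of the following holds:
\begin{itemize}
\item[(CR0)] $\gr{v} = \gr{m} \oplus \bigoplus_{\beta \in \Phi^+} \gr{g}_\beta$;
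\item[(CR1)] $\gr{v} = \gr{m} \oplus \C(t + x) \oplus \bigoplus_{\beta \in \Phi^+ \setminus \{\alpha\}} \gr{g}_\beta$, where $\alpha$ is a simple root, $\gr{m} \subset \ker\alpha$, and $t \in \gr{t}$ and $x \in \gr{g}_\alpha$ are nonzero.
\end{itemize}
Theorem~\ref{thm:horo} covers the first case, with $K = G$, $\gr{s} = 0$ and $\gr{a} = \gr{m}$. In the second case no Diophantine condition appears.

\begin{Thm}
  \label{thm:cr1}
  Let $\gr{v}$ be of type \textup{CR1}, and let $j_0$ be the number of $\beta \in \Phi^+$ with $\langle \alpha, \beta \rangle < 0$.
  \begin{enumerate}
  \item The spaces $H^q_{\dd'}(\cinfty(G))$ and $\bar H^q_{\dd'}(\cinfty(G))$ are infinite dimensional if $j_0 \leq q \leq j_0 + \ell + 1$, and finite dimensional otherwise.
  \item Solvability fails in degree $q$ if and only if $\alpha(t) \neq 0$, the form $\alpha/2$ is a weight of $T$, and $j_0 + 1 \leq q \leq j_0 + \ell + 1$.
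  \end{enumerate}
\end{Thm}

We reduce the problem to a single vector field on $\SU(2)$, namely the CR vector field of the standard sphere or of a Rossi sphere. The dependence on parity in the next lemma is known from the spectral theory of the Rossi sphere and its quotients~\cite{abrz, bgsuz}. A short proof of the version we need is in Appendix~\ref{ap:proofs}.

\begin{Lem}
  \label{lem:rossi}
  Let $Y \in \gr{sl}_2(\C)$ be a matrix that is not normal, and let $Y_k$ be its action on the irreducible unitary $\gr{su}(2)$-module of dimension $k+1$.
  \begin{enumerate}
  \item If $k$ is even, then $Y_k$ is not invertible.
  \item If $k$ is even or $Y$ is nilpotent, the nonzero singular values of $Y_k$ are at least $c(k+1)^{-2}$.
  \item If $k$ is odd and $Y$ is not nilpotent, then $Y_k$ has a nonzero singular value that is at most $Ce^{-ck}$.
  \end{enumerate}
  The constants depend only on $Y$.
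\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:cr1}]
  Take $K = G$, and let $\gr{p}$ be the parabolic subalgebra with roots $\Phi^+ \cup \{-\alpha\}$. Then $\gr{s} \cong \gr{su}(2)$ and $\C\gr{z} = \ker\alpha = \gr{m} \oplus \bar{\gr{m}}$. We have $\gr{v} = \gr{r} \oplus \gr{u}$, where $\gr{r} \dfn \gr{m} \oplus \C(t+x)$ is an Abelian subalgebra of $\C\gr{l}$. Let $Y$ be the component of $t + x$ in $\C\gr{s}$. As a matrix, $Y$ is upper triangular and not diagonal, so it is not normal. It is nilpotent if and only if $\alpha(t) = 0$.

  Put $\HH^j \dfn \HH^j(\cinfty(G))$ and $\NN^j \dfn (\HH^j)^{\gr{z}}$. By Proposition~\ref{prop:nil}, the complex reduces to $\bigoplus_j C^{\bb - j}(\gr{r}; \HH^j)$. The restrictions of weights to $\gr{z}$ form a lattice, because $\exp\gr{z}$ is a closed subtorus. By~\eqref{eq:conj}, $|\mu|_{\gr{m}}$ is comparable to $|\mu|_{\gr{z}}$. Hence $|\mu|_{\gr{m}} \geq c$ for all weights of the orthogonal complement $(\NN^j)^\perp$, and $C^\bb(\gr{m}; (\NN^j)^\perp)$ is exact by Proposition~\ref{prop:ab}(3). Now apply Lemma~\ref{lem:ideal} with $\gr{i} = \gr{m}$ and $\gr{c} = \C(t+x)$. It shows that~\eqref{eq:complex} reduces to the sum, over all $j$ and $0 \leq i \leq \ell$, of the two-term complexes
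  \begin{equation}
    \label{eq:twoterm}
    \NN^j \otimes \wedge^i \gr{m}^* \xrightarrow{\ Y \otimes 1\ } \NN^j \otimes \wedge^i \gr{m}^*,
  \end{equation}
  placed in degrees $j + i$ and $j + i + 1$.

  An irreducible $L$-module on which $\gr{z}$ acts trivially has highest weight $k\alpha/2$ and dimension $k+1$, for some integer $k \geq 0$. All even $k$ are admissible, and odd $k$ are admissible exactly when $\alpha/2$ is a weight. For large admissible $k$, the weight $k\alpha/2$ has index $j_0$. Each $V_\xi$ has finite multiplicity in $\cinfty(G)$, so Theorem~\ref{thm:kostant} shows that $\NN^j$ is finite dimensional for $j \neq j_0$. Together with Lemma~\ref{lem:occurs}, it also shows that every large admissible $k$ occurs in some $\NN^{j_0}_\lambda$ with $\lambda \leq Ck^2$. By~\eqref{eq:upper}, it occurs only when $k \leq C(1+\lambda)^{1/2}$.

  By Lemmas~\ref{lem:rossi}(1) and~\ref{lem:closed}, the operator $Y$ on $\NN^{j_0}$ has infinite dimensional kernel, and the closure of its range has infinite codimension. By Lemma~\ref{lem:closed} and the other two parts of Lemma~\ref{lem:rossi}, its range fails to be closed exactly when $Y$ is not nilpotent and odd $k$ are admissible. Both claims now follow from~\eqref{eq:twoterm}.
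\end{proof}

\appendix

\section{Proofs of two auxiliary lemmas}
\label{ap:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
  As a subalgebra of $\gr{g}$, the algebra $\gr{h}$ is the sum of its center $\gr{c}$ and the compact semisimple algebra $[\gr{h}, \gr{h}]$. The integral subgroup $H'$ of the latter is compact by Weyl's theorem. Hence $K = \overline{\exp\gr{c}} \cdot H'$, and the first factor is a central torus of $K$. It follows that $[\gr{k}, \gr{k}] = [\gr{h}, \gr{h}]$, and that $\gr{k}$ is the sum of $\gr{h}$ and the center of $\gr{k}$.

  The normalizer $\gr{p}$ contains $\gr{v}$ and the center of $\C\gr{k}$, so $\gr{p} + \bar{\gr{p}} = \C\gr{k}$. Since $\bar X = (X + \bar X) - X$, this gives $\gr{p} + \gr{k} = \C\gr{k}$ as real vector spaces. The adjoint group of $\C\gr{k}$ is a connected algebraic group acting on the Grassmannian of $\C\gr{k}$. Let $\mathcal{O}$ be the orbit of $\gr{v}$. Its tangent space at $\gr{v}$ is $\C\gr{k}/\gr{p}$, onto which $\gr{k}$ surjects. The compact set $\Ad(K)\gr{v}$ is therefore open in $\mathcal{O}$, and so equals $\mathcal{O}$. Thus $\mathcal{O}$ is a projective variety, and Borel's fixed point theorem shows that $\gr{p}$ is parabolic.

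  Choose $\gr{t} \subset \gr{p}$ as in Section~\ref{sec:weights}, and let $\gr{k}_\beta \subset \gr{p}$ be a root space. Both $\gr{v}$ and $\bar{\gr{v}}$ are $\gr{t}$-invariant, and their sum contains $\gr{k}_\beta$. Hence $\gr{v}$ contains $\gr{k}_\beta$ or $\gr{k}_{-\beta}$. In the second case it also contains $[\gr{k}_\beta, [\gr{k}_\beta, \gr{k}_{-\beta}]] = \gr{k}_\beta$, because $\gr{k}_\beta$ normalizes $\gr{v}$. The root spaces of $\gr{p}$ generate $[\gr{p}, \gr{p}]$, so $[\gr{p}, \gr{p}] \subset \gr{v}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rossi}]
  A traceless matrix is unitarily similar to one with zero diagonal. After a conjugation in $\SU(2)$ and multiplication by a nonzero scalar, we may thus assume that
  \begin{equation*}
    Y = \begin{pmatrix} 0 & 1 \\ \tau & 0 \end{pmatrix}, \qquad 0 \leq \tau \leq 1.
  \end{equation*}
  Since $Y$ is not normal, $\tau < 1$. It is nilpotent if and only if $\tau = 0$. In the standard orthonormal weight basis, indexed by $0, \ldots, k$,
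  \begin{equation}
    \label{eq:jacobi}
    (Y_k u)_i = a_i u_{i-1} + \tau a_{i+1} u_{i+1}, \qquad a_i \dfn \sqrt{i(k+1-i)}.
  \end{equation}
  The numbers $a_1, \ldots, a_k$ lie in $[1, k+1]$, and they first increase and then decrease. Consequently
  \begin{equation}
    \label{eq:ratios}
    \prod_{i \in I} \frac{a_{i+1}}{a_i} \leq k+1 \quad \text{for every $I \subset \{1, \ldots, k-1\}$}.
  \end{equation}
  If $\tau = 0$, the nonzero singular values are $a_1, \ldots, a_k$, which proves~(2) for nilpotent $Y$.

  Let $k$ be even, and let $U_0$ and $U_1$ be the spans of the basis vectors of even and odd index. Then $Y_k$ maps each of these spaces into the other. As $\dim U_0 > \dim U_1$, we get~(1). Let $u \in U_1$ and $f = Y_k u$. By~\eqref{eq:jacobi},
  \begin{equation*}
    u_{i-1} = \frac{f_i}{a_i} - \tau \frac{a_{i+1}}{a_i} u_{i+1}, \qquad i = k, k-2, \ldots, 2,
  \end{equation*}
  where the last term is absent for $i = k$. Iterating and using~\eqref{eq:ratios}, we find $|u_{i-1}| \leq (k+1) \sum_j |f_j|$. Hence $\|u\| \leq (k+1)^2 \|Y_k u\|$ on $U_1$. The reflection $i \mapsto k - i$ preserves $U_1$ and conjugates $Y_k$ to $Y_k^*$, so the same estimate holds for $Y_k^*: U_1 \to U_0$. This map is the adjoint of $Y_k: U_0 \to U_1$ and has the same nonzero singular values. This completes the proof of~(2).

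  Finally, let $k$ be odd and $\tau > 0$. The eigenvalues of $Y_k$ are $\sqrt\tau\,(k - 2i)$, $0 \leq i \leq k$, so $Y_k$ is invertible. Define $u$, supported on the odd indices, by $u_k = 1$ and $u_{i-1} = -\tau (a_{i+1}/a_i) u_{i+1}$ for $i = k-1, k-3, \ldots, 2$. The only nonzero entry of $Y_k u$ is $(Y_k u)_0 = \tau a_1 u_1$. By~\eqref{eq:ratios},
  \begin{equation*}
    \|Y_k u\| \leq (k+1)^2\, \tau^{(k+1)/2}.
  \end{equation*}
  Since $\|u\| \geq 1$ and $\tau < 1$, this proves~(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abrz}
T.~Abbas, M.~M. Brown, A.~Ramasami, and Y.~E. Zeytuncu.
\newblock Spectrum of the Kohn Laplacian on the Rossi sphere.
\newblock {\em Involve}, 12:125--140, 2019.

\bibitem{araujo}
G.~Ara\'ujo.
\newblock Global regularity and solvability of left-invariant differential systems on compact Lie groups.
\newblock {\em Ann. Global Anal. Geom.}, 56(4):631--665, 2019.

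\bibitem{afjr}
G.~Ara\'ujo, I.~A. Ferra, M.~R. Jahnke, and L.~F. Ragognette.
\newblock Real involutive systems on compact Lie groups.
\newblock arXiv:2602.22210, 2026.

\bibitem{bp}
A.~P. Bergamasco and G.~Petronilho.
\newblock Global solvability of a class of involutive systems.
\newblock {\em J. Math. Anal. Appl.}, 233(1):314--327, 1999.

\bibitem{bch}
S.~Berhanu, P.~D. Cordaro, and J.~Hounie.
\newblock {\em An introduction to involutive structures}.
\newblock Cambridge University Press, Cambridge, 2008.

\bibitem{bgsuz}
H.~Bosch, T.~Gonzales, K.~Spinelli, G.~Udell, and Y.~E. Zeytuncu.
\newblock CR embeddability of quotients of the Rossi sphere via spectral theory.
\newblock arXiv:2110.12413, 2021.

\bibitem{bott}
R.~Bott.
\newblock Homogeneous vector bundles.
\newblock {\em Ann. of Math. (2)}, 66:203--248, 1957.

\bibitem{ck}
J.-Y. Charbonnel and H.~Ouna\"{\i}es Khalgui.
\newblock Classification des structures CR invariantes pour les groupes de Lie compacts.
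\newblock {\em J. Lie Theory}, 14(1):165--198, 2004.

\bibitem{ce}
C.~Chevalley and S.~Eilenberg.
\newblock Cohomology theory of Lie groups and Lie algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 63:85--124, 1948.

\bibitem{dj}
G.~Drei and M.~R. Jahnke.
\newblock A decomposition theorem for elliptic structures of minimal rank on compact Lie groups and applications.
\newblock arXiv:2609.32335, 2026.

\bibitem{hs}
G.~Hochschild and J.-P. Serre.
\newblock Cohomology of Lie algebras.
\newblock {\em Ann. of Math. (2)}, 57:591--603, 1953.

\bibitem{jj}
H.~Jacobowitz and M.~R. Jahnke.
\newblock Levi-flat CR structures on compact Lie groups.
\newblock {\em Ann. Global Anal. Geom.}, 64, 2023.

\bibitem{jjnw}
H.~Jacobowitz, M.~R. Jahnke, V.~Novelli, and K.~Wehler.
\newblock Cohomology of CR structures on compact Lie groups.
\newblock arXiv:2606.12377, 2026.

\bibitem{jahnke23}
M.~R. Jahnke.
\newblock Elliptic involutive structures on compact Lie groups.
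\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 24(1):487--518, 2023.

\bibitem{jahnke26}
M.~R. Jahnke.
\newblock Closed elliptic structures on compact semisimple Lie groups.
\newblock 2026.

\bibitem{knapp}
A.~W. Knapp.
\newblock {\em Lie groups beyond an introduction}.
\newblock Birkh\"auser, Boston, 1996.

\bibitem{kostant}
B.~Kostant.
\newblock Lie algebra cohomology and the generalized Borel--Weil theorem.
\newblock {\em Ann. of Math. (2)}, 74:329--387, 1961.

\bibitem{pittie}
H.~V. Pittie.
\newblock The Dolbeault-cohomology ring of a compact, even-dimensional Lie group.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 98:117--152, 1988.

\bibitem{tits}
J.~Tits.
\newblock Espaces homog\`enes complexes compacts.
\newblock {\em Comment. Math. Helv.}, 37:111--120, 1962.

\bibitem{wang}
H.-C. Wang.
\newblock Closed manifolds with homogeneous complex structure.
\newblock {\em Amer. J. Math.}, 76:1--32, 1954.

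\end{thebibliography}
\end{document}
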